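\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\camo}{\mathcal{C}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rep}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gl}{GL}

\title[A criterion for the Hamiltonian density property]{A criterion for the Hamiltonian density property and generalized Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

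\begin{abstract}
We show that a symplectic Stein manifold has the Hamiltonian density property if and only if its complete Hamiltonians generate a dense Poisson algebra and their periods detect the middle homology. We deduce this property, and also the algebraic density property, for the Calogero--Moser spaces of all cyclic quivers with arbitrary framing. For the classical space $\camo_n$, $n \ge 2$, we prove that $\tr X^3$ and $\tr Y^2$ generate the Lie algebra of all regular functions.
\end{abstract}

\maketitle

\section{Introduction}

Anders\'en and Lempert \cite{AL} and Forstneri\v{c} and Rosay \cite{FR} showed how to approximate biholomorphic maps by compositions of flows of complete vector fields on $\CC^n$. Varolin \cite{Var01} isolated the hypothesis that makes this work on a Stein manifold and named it the density property. Most examples have since been obtained from the criteria of Kaliman and Kutzschebauch \cite{KK08, KK16}.

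The symplectic theory has so far advanced one family at a time. Forstneri\v{c} \cite{For96} treated $\CC^{2n}$, and Deng and Wold \cite{DW} treated closed coadjoint orbits. Andrist and Huang \cite{AH} proved the Hamiltonian and the symplectic density property for the Calogero--Moser space $\camo_n$, by showing that the four functions $\tr Y$, $\tr Y^2$, $\tr X^3$, $(\tr X)^2$ generate $\CC[\camo_n]$ as a Lie algebra. They later added direct products, tori and the traceless Calogero--Moser spaces \cite{AHprod}. Most recently, Huang and Kutzschebauch \cite{HK} settled the cotangent bundles of flexible manifolds.

The difficulty, stressed in \cite{AH}, is that Hamiltonians may be added and bracketed but not multiplied. Our main result says that multiplication can be allowed after all, up to a homological condition. We call a function \emph{complete} if its Hamiltonian flow exists for all complex times. The other definitions are in Section \ref{sec-dp}.

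\begin{theorem}\label{thm-criterion}
Let $M$ be a connected Stein manifold of dimension $2N \ge 2$ with a holomorphic symplectic form $\omega$. Then $M$ has the Hamiltonian density property if and only if both of the following hold:
\begin{enumerate}
\item The complete functions generate a dense Poisson subalgebra of $\holo(M)$.
\item For every nonzero $\gamma \in H_{2N}(M,\CC)$ there is a complete function $f$ with $\int_\gamma f\omega^N \neq 0$.
\end{enumerate}
A connected smooth affine symplectic variety has the algebraic Hamiltonian density property if and only if the same holds for regular functions, with density replaced by equality.
\end{theorem}

Condition (2) is empty for $\camo_n$ and for cotangent bundles of Stein manifolds. For $\camo_n$, condition (1) was already known from Etingof and Ginzburg \cite[Section 11]{EG}. The criterion also applies to the following much larger family.

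\begin{definition}\label{def-camo}
Let $m \ge 1$, let $V = \bigoplus V_i$ and $W = \bigoplus W_i$ be finite-dimensional $\ZZ/m$-graded vector spaces, and let $e_i$ be the projection of $V$ onto $V_i$. Let $\rep$ be the space of quadruples $(X,Y,v,w)$, where $X, Y \colon V \to V$ have degrees $1$ and $-1$, and $v \colon W \to V$, $w \colon V \to W$ have degree $0$. Let $\lambda \in \CC^m$ be such that $G = \prod_i \gl(V_i)$ acts freely on the set of solutions of
\begin{equation}\label{eq-moment}
[X,Y] + \Lambda = vw, \qquad \Lambda = \sum\nolimits_i \lambda_i e_i .
\end{equation}
The quotient of this set by $G$ is the \emph{generalized Calogero--Moser space} $\camo_\lambda(V,W)$. We call $\lambda$ \emph{generic} if $\sum_i k_i\lambda_i \ne 0$ for all nonzero integer vectors $k$ with $0 \le k_i \le \dim V_i$.
\end{definition}

The action is free for generic $\lambda$, see Section \ref{sec-camo}. These spaces are Nakajima quiver varieties. For $m = 1$, $\lambda = 1$, $V = \CC^n$ and $W = \CC$ we obtain Wilson's space $\camo_n$ \cite{Wil}, and $W = \CC^r$ gives the spin Calogero--Moser spaces of Gibbons and Hermsen \cite{GH}. For $m \ge 2$ the family contains the spaces attached to wreath products $\ZZ/m \wr S_n$ in \cite{EG} and those of Chalykh and Silantyev \cite{CS}.

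\begin{theorem}\label{thm-camo}
Every space $\camo_\lambda(V,W)$ of positive dimension has the algebraic Hamiltonian density property, and hence the Hamiltonian density property. It also has the algebraic density property.
\end{theorem}

The last assertion concerns all vector fields, symplectic or not. The density property was known for $\camo_n$ \cite{And}, for $m = 1$ and $\dim W = 2$ \cite{AHspin}, and for $m = 2$ and $\dim W = 1$ \cite{ADFHK}. The case $m \ge 3$, $\dim W = 1$ is asked for in \cite[Question 5.9]{ADFHK}.

\begin{corollary}
For generic $\lambda$, these spaces have the symplectic density property.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-topology}, all symplectic vector fields are Hamiltonian.
\end{proof}

For $\camo_n$ itself, two of the four generators of \cite{AH} can be omitted.

\begin{theorem}\label{thm-two}
For $n \ge 2$, the Lie algebra $\CC[\camo_n]$ is generated by $\tr X^3$ and $\tr Y^2$.
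\end{theorem}

The number two is clearly minimal. The restriction on $n$ is necessary: Andrist and Arzhantsev \cite{AA} found other generating pairs on $\camo_1 = \CC^2$, but showed that $x^3$ and $y^2$ generate a subalgebra of codimension five.

\begin{corollary}
For $n \ge 2$, the group generated by
\[
(X,Y) \mapsto (X + tY, Y), \qquad (X,Y) \mapsto (X, Y + tX^2), \qquad t \in \CC,
\]
is dense in the identity component of the group of holomorphic symplectic automorphisms of $\camo_n$, and it acts $k$-transitively for every $k$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm-two} and \cite[Corollary 4.8.4]{For17}, the closure of this group contains the flows of the four generators of \cite{AH}. It is proved in \cite{AH} that these flows generate a dense subgroup of the identity component. Next, the differential of a regular function can be prescribed at any $k$ points. So the brackets of our two vector fields span every tangent space of the connected manifold of $k$-tuples of distinct points. Transitivity follows from the Chow--Rashevskii theorem.
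\end{proof}

Theorem \ref{thm-criterion} is proved in Sections \ref{sec-powers} and \ref{sec-criterion}. The overall plan, to find one nonzero module inside a Lie algebra and then spread it by homogeneity, is that of \cite{KK08}. The new ingredient is Lemma \ref{lem-key}, which produces the module from generating functions and needs no compatible pair of vector fields. Sections \ref{sec-camo}--\ref{sec-proof} prove Theorem \ref{thm-camo}, and Section \ref{sec-two} proves Theorem \ref{thm-two}.

\section{Complete Hamiltonians and the Density Properties}\label{sec-dp}

Let $(M,\omega)$ be connected and symplectic, of dimension $2N \ge 2$. We treat two cases in parallel. In the \emph{Stein case}, $A = \holo(M)$ with the topology of locally uniform convergence. In the \emph{affine case}, $M$ is a smooth affine variety, $\omega$ is algebraic and $A = \CC[M]$. In both cases $A$ is an integral domain with a Poisson bracket. We write $D_f = \{f,\cdot\}$ for the Hamiltonian vector field of $f$, and $\{S,T\}$ for the linear span of the brackets of elements of $S$ and $T$. Associative and Poisson subalgebras always contain $1$.

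\begin{definition}[\cite{AH, AHprod, Var01}]
In the Stein case, $M$ has the \emph{Hamiltonian density property} if the complete functions generate a dense Lie subalgebra of $A$. It has the \emph{symplectic density property} if the complete symplectic vector fields generate a dense Lie subalgebra of all holomorphic symplectic vector fields.

In the affine case, $M$ has the \emph{algebraic Hamiltonian density property} if the complete regular functions generate the Lie algebra $A$. It has the \emph{algebraic density property} if the complete algebraic vector fields generate the Lie algebra of all algebraic vector fields.
\end{definition}

Since constants are complete, the Hamiltonian properties agree with their usual formulations in terms of vector fields.

\begin{remark}\label{rem-commuting}
A polynomial $p(f_1,\dots,f_k)$ in complete, Poisson commuting functions is complete. Indeed, the flows of the $f_i$ commute and preserve $f = (f_1,\dots,f_k)$. The flow of $p(f)$ from a point $x$ is obtained by following each $D_{f_i}$ for the time $t\,(\partial_i p)(f(x))$.
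\end{remark}

The next lemma is classical, compare \cite{Bry}.

\begin{lemma}\label{lem-periods}
The map $A \to H^{2N}(M,\CC)$, $f \mapsto [f\omega^N]$, is surjective with kernel $\{A,A\}$. The linear functionals on $A$ that vanish on $\{A,A\}$, and are continuous in the Stein case, correspond bijectively to the classes $\gamma \in H_{2N}(M,\CC)$ through $f \mapsto \int_\gamma f\omega^N$.
\end{lemma}
\begin{proof}
The cohomology of $M$ is computed by global holomorphic, respectively algebraic, forms. This gives surjectivity. We have
\[
\{a,b\}\,\omega^N = \pm N\, d(a\,db \wedge \omega^{N-1}).
\]
Every $(2N-1)$-form equals $\eta \wedge \omega^{N-1}$ for a $1$-form $\eta$, and $\eta$ is a finite sum $\sum a_i\,dz_i$, where the $z_i$ are the coordinates of a closed embedding. This identifies the kernel.

In the affine case the cohomology has finite dimension and we are done. In the Stein case, a basis of $H_{2N}(M,\CC)$ identifies $H^{2N}(M,\CC)$ with a Fr\'echet space $\CC^J$, where $J$ is at most countable. Our map is continuous and surjective, hence open. Finally, a continuous functional on $\CC^J$ is a finite linear combination of coordinates.
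\end{proof}

\section{Lie Algebras Generated by Powers}\label{sec-powers}

In this section $A$ is any Poisson algebra over $\CC$ that is an integral domain, and $L \subset A$ is a Lie subalgebra.

\begin{definition}
A set $\FF \subset A$ with at least two elements is \emph{linked} if the graph on $\FF$ that joins $f$ and $g$ whenever $\{f,g\} \ne 0$ is connected.
\end{definition}

\begin{proposition}\label{prop-powers}
Let $\FF$ be linked, and assume that $\CC[f] \subset L$ for all $f \in \FF$. Let $b_1,\dots,b_k$ lie in the Poisson algebra generated by $\FF$. Then there are nonzero $c_1,\dots,c_k \in A$ such that
\[
\{b_i,\; c_i\,\CC[b_1,\dots,b_k]\} \subset L, \qquad i = 1,\dots,k.
\]
\end{proposition}

The model for the proof is the identity $\{ga,b\} - \{a,gb\} = \{g,ab\}$, in which a difference of brackets produces the product $ab$. We shall move an exponential $e^{tg}$ from one argument to the other.

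For $f = (f_1,\dots,f_r) \in A^r$ and formal variables $s = (s_1,\dots,s_r)$, put $s\cdot f = \sum s_if_i$. The bracket extends $\CC[[s]]$-bilinearly to $A[[s]]$, and the series with coefficients in $L$ form a Lie subalgebra $L[[s]]$. We call a polynomial $Q \in A[s]$ an \emph{amplitude} for $f$ if
\[
Q(s)\,e^{s\cdot f} \in L[[s]].
\]
We write $Q_q$ for the part of $Q$ that is homogeneous of degree $q$ in $s$.

\begin{lemma}\label{lem-key}
Let $Q$ be an amplitude for $f$ of degree at most $q$. Let $\tau \in \CC^r$, $g = \tau\cdot f$ and $c = Q_q(\tau)$. Then $\{g, c^2b\} \in L$ for every $b$ in the associative algebra generated by $f_1,\dots,f_r$ and $\{L,g\}$.
\end{lemma}
\begin{proof}
We may assume that $b = b_0 f_1^{\nu_1}\cdots f_r^{\nu_r}$, where $b_0 = \prod_{j=1}^l \{h_j,g\}$ with $h_j \in L$ and $l \ge 0$. For $h \in L$,
\[
\{h, Qe^{s\cdot f}\} = \big(\{h,Q\} + Q\,\{h,s\cdot f\}\big)e^{s\cdot f}.
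\]
Applying this for $h_1,\dots,h_l$ in turn, we obtain an amplitude $P$ of degree at most $p = q+l$ with $P_p(\tau) = cb_0$.

Let $t$ be a new variable, and put $P' = P(t\tau)$ and $Q' = Q(s-t\tau)$. Linear substitutions keep the coefficients in $L$. Hence $P'e^{tg}$ and $Q'e^{s\cdot f - tg}$ lie in $L[[s,t]]$, and so does their bracket. By the Leibniz rule, this bracket is
\[
\big(\{P',Q'\} + Q'\{P',s\cdot f\}\big)e^{s\cdot f} + t\,\{g,\; P'Q'e^{s\cdot f}\}.
\]
The first summand has degree at most $p+q$ in $t$. The coefficient of $t^{p+q}$ in $P'Q'$ is $P_p(\tau)Q_q(-\tau) = (-1)^qc^2b_0$. Taking the coefficient of $t^{p+q+1}$ in the bracket therefore gives
\[
\{g,\; c^2b_0\,e^{s\cdot f}\} \in L[[s]].
\]
Now take the coefficient of $s_1^{\nu_1}\cdots s_r^{\nu_r}$.
\end{proof}

Let $B \subset A$ be an associative subalgebra and $g \in B$. We call $(g,B)$ a \emph{good pair} with \emph{factor} $c \in A\setminus\{0\}$ if $\{g,B\} \ne 0$ and $\{g,cB\} \subset L$.

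\begin{lemma}\label{lem-step}
Let $(g,B)$ be good with factor $c$, and let $g' \in B$ satisfy $\{g,g'\} \neq 0$. Let $B'$ be the algebra generated by $B$ and $\{L,g'\}$. Then $(g',B')$ is good with factor $c^2\{g,g'\}^2$.
\end{lemma}
\begin{proof}
Let $f$ be any finite tuple in $B$ with $f_1 = g'$. Since $\{g,ce^{s\cdot f}\}$ lies in $L[[s]]$, the polynomial $Q = \{g,c\} + c\{g,s\cdot f\}$ is an amplitude for $f$. For $\tau = (1,0,\dots,0)$ we have $Q_1(\tau) = c\{g,g'\}$, which is nonzero and independent of the tuple. Apply Lemma \ref{lem-key} to all such tuples. Finally, $\{g',B'\} \ne 0$ because $g \in B'$.
\end{proof}

\begin{lemma}\label{lem-enlarge}
Let $(g,B)$ be good and let $b \in B$.
\begin{enumerate}
\item There is a nonzero $c' \in A$ with $\{b,c'B\} \subset L$.
\item There is a good pair whose algebra contains $B$ and $\{L,b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\{g,b\} \ne 0$, put $g_2 = b$. Otherwise choose any $g_2 \in B$ with $\{g,g_2\} \ne 0$. Put $g_1 = b + g_2$. Then $\{g,g_1\}$ is a nonzero scalar multiple of $\{g,g_2\}$. By Lemma \ref{lem-step}, the pairs $(g_1,B)$ and $(g_2,B)$ are good with a common factor. Since $b = g_1 - g_2$, this proves (1).

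For (2), apply Lemma \ref{lem-step} three times, passing from $g$ to $g_1$, back to $g$, and then to $g_2$. The resulting algebra contains $B$, $\{L,g_1\}$ and $\{L,g_2\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-powers}]
Every finite subset of $\FF$ lies in a finite linked subset. We may thus assume that $\FF = \{f_1,\dots,f_r\}$, numbered so that each $f_j$ with $j \ge 2$ fails to commute with some earlier element.

We construct a nonzero amplitude for $(f_1,\dots,f_j)$ by induction on $j$. For $j = 1$ take $1$. Let $Q$ be a nonzero amplitude of degree $q$ for $(f_1,\dots,f_{j-1})$, and put $u = \sum_{i<j}s_if_i$. Then
\[
\{Qe^{u}, e^{s_jf_j}\} = s_j\big(\{Q,f_j\} + Q\{u,f_j\}\big)e^{u+s_jf_j}.
\]
This is an amplitude times the required exponential. Its leading part $s_jQ_q\{u,f_j\}$ is nonzero, because $A[s]$ is a domain.

Now let $Q$ be a nonzero amplitude of degree $q$ for $f = (f_1,\dots,f_r)$. For general $\tau \in \CC^r$ we have $Q_q(\tau) \ne 0$ and $\{\tau\cdot f,f_1\} \ne 0$. By Lemma \ref{lem-key}, the pair $(\tau\cdot f,\CC[f_1,\dots,f_r])$ is good. The $b_i$ are polynomials in finitely many iterated brackets $\{f_{i_1},\{f_{i_2},\dots\}\}$. Finitely many applications of Lemma \ref{lem-enlarge}(2) give a good pair whose algebra contains these brackets, and hence all $b_i$. Lemma \ref{lem-enlarge}(1) completes the proof.
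\end{proof}

\section{Proof of the Criterion}\label{sec-criterion}

We return to the setting of Section \ref{sec-dp}. The following result does not involve completeness.

\begin{theorem}\label{thm-powers}
Let $\FF \subset A$ be linked. Let $\PP$ be the Poisson algebra generated by $\FF$, and let $L$ be the Lie algebra generated by all $f^k$ with $f \in \FF$, $k \ge 0$.
\begin{enumerate}
\item In the affine case, if $\PP = A$, then $\{A,A\} \subset L$.
\item In the Stein case, if $\PP$ is dense in $A$, then $\{A,A\} \subset \overline{L}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first note that a nonzero ideal $I \subset A$ with $\{L,I\} \subset I$ has no common zero. Indeed, $L$ generates $\PP$ as an associative algebra, so the fields $D_h$, $h \in L$, span every tangent space $T_xM$. If a nonzero $c \in I$ vanishes at $x$, then some $D_hc \in I$ vanishes there to smaller order.

We also use the two identities
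\begin{align}
\{p(b),a\} &= \sum\nolimits_i \{b_i,\ (\partial_ip)(b)\,a\}, \label{eq-chain}\\
\{a,\{h,c\}a'\} &= \{h,\{a,ca'\}\} - \{\{h,a\},ca'\} - \{a,c\{h,a'\}\}, \label{eq-stable}
\end{align}
where $p$ is a polynomial and $b = (b_1,\dots,b_k)$. The first holds because $\sum_{i,j}(\partial_i\partial_jp)(b)\{b_i,b_j\} = 0$. The second follows from the Jacobi identity and the Leibniz rule.

(1) Consider the ideal $I = \{c \in A : \{A,cA\} \subset L\}$. Apply Proposition \ref{prop-powers} to algebra generators $b_1,\dots,b_k$ of $A$. By \eqref{eq-chain} we get $0 \ne c_1\cdots c_k \in I$, and by \eqref{eq-stable} we have $\{L,I\} \subset I$. So $I$ has no common zero, and $1 \in I$.

(2) Embed $M$ as a closed submanifold of $\CC^k$ through the origin. Let $\mathbb{B}_\rho$ be the open ball of radius $\rho$ about $0$. Fix $\rho$ and put $\Omega = M \cap \mathbb{B}_\rho$.

The restriction $\holo(\CC^k) \to A$ is surjective, hence open, so the preimage of $\PP$ is dense. We can therefore choose an entire map $F \colon \CC^k \to \CC^k$ with $b = F|_M \in \PP^k$ that is so close to the identity on $\mathbb{B}_{\rho+3}$ that $F$ is injective on $\mathbb{B}_{\rho+2}$ and
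\[
F(\mathbb{B}_\rho) \subset \mathbb{B}_{\rho+1} \subset F(\mathbb{B}_{\rho+2}).
\]
Expanding the inverse of $F$ into its Taylor series on $\mathbb{B}_{\rho+1}$, we see that the coordinate functions lie in the closure of $\CC[b]$ in $\holo(\Omega)$. Every element of $\holo(\Omega)$ extends holomorphically to $\mathbb{B}_\rho$. Hence $\CC[b]$ is dense in $\holo(\Omega)$.

Let $L_\Omega$ be the closure of $L$ in $\holo(\Omega)$, which is a Lie algebra. Proposition \ref{prop-powers} gives nonzero $c_i \in A$ with $\{b_i,c_i\holo(\Omega)\} \subset L_\Omega$. By \eqref{eq-chain} and density, the ideal
\[
I = \{c \in A : \{\holo(\Omega),c\,\holo(\Omega)\} \subset L_\Omega\}
\]
contains $c_1\cdots c_k$. By \eqref{eq-stable} it satisfies $\{L,I\} \subset I$, so it has no common zero. Finitely many of its elements then have no common zero on the compact set $\overline\Omega$. By Cartan's Theorem B they generate the unit ideal of $\holo(\Omega)$. Thus $\{\holo(\Omega),\holo(\Omega)\} \subset L_\Omega$. Since $\rho$ was arbitrary, $\{A,A\} \subset \overline L$.
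\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
In the affine case, read ``dense'' as ``equal to $A$'' and omit closures. Let $S$ be the span of the complete functions and $L$ the Lie algebra they generate. Then
\[
S \subset L \subset S + \{A,A\}.
\]
By Lemma \ref{lem-periods} and the Hahn--Banach theorem, condition (2) says that $S + \{A,A\}$ is dense. So if $L$ is dense, both conditions hold.

Conversely, assume (1) and (2), and let $\FF$ be the set of nonconstant complete functions. We claim that $\FF$ is linked. By (1) it is nonempty, and a function that commutes with $\FF$ is constant. So every vertex of the graph has a neighbour. Suppose that $f$ and $g$ lie in different components, with neighbours $f'$ and $g'$. Then $\{f,g\} = 0$, so $f+g$ is complete by Remark \ref{rem-commuting}. But $f+g$ is adjacent to both $f'$ and $g'$, a contradiction.

Powers of complete functions are complete. Theorem \ref{thm-powers} gives $\overline L \supset S + \{A,A\}$, and the right-hand side is dense by (2).
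\end{proof}

\section{The Generalized Calogero--Moser Spaces}\label{sec-camo}

We use the notation of Definition \ref{def-camo}. Fix an ordered homogeneous basis of $W$, indexed by $\alpha,\beta,\dots$, and let $i(\alpha)$ be the degree of the basis vector $\alpha$. Then $v$ has columns $v_\alpha \in V_{i(\alpha)}$, and $w$ has rows $w_\alpha \in V_{i(\alpha)}^*$, which we extend by zero to $V$. Write $X_i \colon V_i \to V_{i+1}$ and $Y_i \colon V_{i+1} \to V_i$ for the blocks of $X$ and $Y$.

We equip $\rep$ with the form $\tr(dX\wedge dY) + \tr(dw \wedge dv)$. Up to antisymmetry, the nonzero brackets of coordinates are
\[
\{(X_i)_{pq},(Y_i)_{qp}\} = 1, \qquad \{(w_\alpha)_p,(v_\alpha)_p\} = 1.
\]
Up to sign, the moment map of $G$ is $[X,Y] - vw$. Since the action on the fibre \eqref{eq-moment} is free, the symplectic reduction $\camo = \camo_\lambda(V,W)$ is a smooth affine symplectic variety. If nonempty, it is irreducible by Crawley-Boevey \cite{CB}. We assume that $\dim\camo > 0$ and put $A = \CC[\camo]$. The restriction $\CC[\rep]^G \to A$ is a surjective Poisson homomorphism. It maps complete functions to complete functions, since the flow of an invariant function preserves the moment map and commutes with $G$.

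Freeness is automatic for generic $\lambda$. If $g \in G$ fixes a solution of \eqref{eq-moment}, then $V' = (g - \id)V$ is graded, stable under $X$ and $Y$, and annihilated by $w$. Taking the trace of \eqref{eq-moment} on $V'$ gives $\sum\lambda_i\dim V'_i = 0$, so $V' = 0$.

For generic $\lambda$, the hyperk\"ahler structure gives a diffeomorphism from $\camo$ to the quiver variety with deformation parameter zero and generic stability parameter, see \cite[Section 4]{Nak94}. The odd cohomology of the latter vanishes. This is proved in \cite[Section 7]{Nak01} for $m \ge 2$, and in \cite[Section 3]{NY} for $m = 1$, where the variety is the moduli space of framed torsion-free sheaves on $\mathbb{P}^2$. In particular:

\begin{lemma}\label{lem-topology}
For generic $\lambda$ we have $H^1(\camo,\CC) = 0$.
\end{lemma}

We need two families of complete functions. The first is
\[
\mathcal{N} = \{\tr X^a,\ \tr Y^a,\ w_\alpha X^av_\beta,\ w_\alpha Y^av_\beta \ :\ a \ge 0,\ \alpha \ne \beta\}.
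\]

\begin{lemma}\label{lem-nilpotent}
For $g \in \mathcal{N}$, the derivation $D_g$ is locally nilpotent. In particular, $g$ is complete.
\end{lemma}
\begin{proof}
On $\rep$, the function $g$ depends only on a set of Poisson commuting coordinates. The derivation $D_g$ annihilates these, and it maps every other coordinate to a polynomial in them.
\end{proof}

The second family comes from the Gelfand--Tsetlin construction, see \cite{GS, KW}. For $0 \le j \le \dim W_i$, let $J_{i,j}$ be the set of the first $j$ indices $\alpha$ with $i(\alpha) = i$, and put
\[
Z_{i,j} = Y_iX_i + \sum_{\alpha \in J_{i,j}} v_\alpha w_\alpha \in \operatorname{End}(V_i).
\]
Let $\Gamma \subset A$ be the associative algebra generated by all $\tr Z_{i,j}^k$.

\begin{lemma}\label{lem-gamma}
We have $\{\Gamma,\Gamma\} = 0$, and every element of $\Gamma$ is complete.
\end{lemma}
\begin{proof}
Let $\sigma_{i,j}$ be the action of $\gl(V_i)$ on $\rep$ given by
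\[
X_i \mapsto X_ig^{-1}, \quad Y_i \mapsto gY_i, \quad v_\alpha \mapsto gv_\alpha, \quad w_\alpha \mapsto w_\alpha g^{-1} \quad (\alpha \in J_{i,j}),
\]
with all other variables fixed. It conjugates $Z_{i,j}$, and the field of $\xi \in \operatorname{End}(V_i)$ is $D_{\tr(\xi Z_{i,j})}$. Hence the flow of $\tr Z_{i,j}^k$ is
\[
x \mapsto \sigma_{i,j}\big(\exp(tk\,Z_{i,j}(x)^{k-1})\big)\,x,
\]
which exists for all $t$. The action $\sigma_{i,j}$ conjugates $Z_{i,j'}$ for $j' \le j$ and fixes $Z_{i',j'}$ for $i' \ne i$. So the generators of $\Gamma$ commute, and Remark \ref{rem-commuting} applies.
\end{proof}

\section{The Ring of Invariant Functions}\label{sec-invariants}

By Le Bruyn and Procesi \cite{LP}, the invariants of a quiver are generated by traces along oriented cycles. We regard the $v_\alpha$ and $w_\alpha$ as arrows from and to an extra vertex of dimension one. It follows that $\CC[\rep]^G$ is generated by the \emph{basic invariants}
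\[
\tr(e_iU), \qquad w_\alpha Uv_\beta,
\]
where $U$ is a word in $X$ and $Y$, possibly empty. We call a basic invariant \emph{balanced} if $U$ contains $X$ and $Y$ equally often and, in the second case, $\alpha = \beta$.

The \emph{length} of a polynomial on $\rep$ is its degree in the entries of $X$ and $Y$. If $U$ has $\ell$ letters, then the two invariants above have length $\ell$, and total degrees $\ell$ and $\ell+2$. Let $A_{d,\ell} \subset A$ be the image of the invariants of total degree at most $d$ and length at most $\ell$. It is zero if $d < 0$ or $\ell < 0$. It is spanned by the products of basic invariants whose degrees add up to at most $d$ and whose lengths add up to at most $\ell$.

The following reordering is in the spirit of \cite[Section 5]{AH}.

\begin{lemma}\label{lem-reorder}
Consider a basic invariant of degree $d$ and length $\ell$.
\begin{enumerate}
\item Permuting the letters of $U$ changes it by an element of $A_{d,\ell-2}$.
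\item If it is balanced, then it lies in $(\Gamma\cap A_{d,\ell}) + A_{d,\ell-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $XY - YX = vw - \Lambda$. In (2) we may therefore take $U = (YX)^k$. We have $\tr(e_i(YX)^k) = \tr Z_{i,0}^k$. If $\alpha$ is the last element of $J_{i,j}$, then
\[
\tr Z_{i,j}^{k+1} - \tr Z_{i,j-1}^{k+1} - (k+1)\,w_\alpha(YX)^kv_\alpha \in A_{2k+2,\,2k-2},
\]
because each remaining term has at least two factors $v_\beta w_\beta$.
\end{proof}

\begin{proposition}\label{prop-poisson}
The Poisson algebra $\PP$ generated by $\Gamma \cup \mathcal{N}$ is $A$.
\end{proposition}
\begin{proof}
We first treat the words $U = X^a$ with $a \ge 1$. Cyclicity of the trace gives $\tr(e_iX^a) = \frac1m\tr X^a \in \PP$. It remains to consider $w_\alpha X^av_\alpha$, which vanishes unless $m$ divides $a$. Assume that it does. For $\beta \ne \alpha$, choose $0 \le b < m$ with $b \equiv i(\alpha) - i(\beta)$ modulo $m$. Then
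\[
w_\beta X^av_\beta - w_\alpha X^av_\alpha = \{w_\alpha X^bv_\beta,\ w_\beta X^{a-b}v_\alpha\} \in \PP.
\]
Moreover, $\sum_\alpha w_\alpha X^av_\alpha = \tr(\Lambda X^a) \in \PP$ by \eqref{eq-moment}. Hence each $w_\alpha X^av_\alpha$ lies in $\PP$. The words $Y^a$ are treated in the same way.

We now show by induction on $\ell \ge 0$ that all basic invariants of length $\ell$ lie in $\PP$. By the induction hypothesis, $A_{d,\ell-2} \subset \PP$ for all $d$. By Lemma \ref{lem-reorder}, the balanced invariants of length $\ell$ lie in $\PP$, and the order of the letters of $U$ is irrelevant modulo $\PP$.

Suppose that $U$ has $a+k$ letters $X$ and $k$ letters $Y$, with $a \ge 1$. The function $H_k = \frac1{k+1}\tr(YX)^{k+1} \in \Gamma$ commutes with $v$ and $w$, and entrywise
\[
\{X,H_k\} = X(YX)^k, \qquad \{Y,H_k\} = -(YX)^kY.
\]
So the bracket of $\tr(e_iX^a)$, respectively $w_\alpha X^av_\beta$, with $H_k$ is a sum of $a$ reorderings of the given invariant. That invariant therefore lies in $\PP$. An excess of letters $Y$ is handled symmetrically.

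Finally, consider $w_\alpha Uv_\beta$, where $\alpha \ne \beta$ and both letters occur equally often. It vanishes unless $i(\alpha) = i(\beta)$. In that case it equals $\{w_\alpha v_\beta, w_\alpha Uv_\alpha\} \in \PP$.
\end{proof}

The middle homology of $\camo$ need not vanish. The next proposition shows that $\Gamma$ detects all of it.

\begin{proposition}\label{prop-span}
We have $A = \Gamma + \{A,A\}$.
\end{proposition}
\begin{proof}
Choose numbers $\xi_\alpha \in \CC$ with $\xi_\alpha - \xi_\beta \notin \ZZ$ for $\alpha \ne \beta$, and put
\[
h = \tr YX + \sum\nolimits_\alpha \xi_\alpha\,w_\alpha v_\alpha \in \Gamma.
\]
Every basic invariant $a$ satisfies $\{a,h\} = \kappa a$. Here $\kappa$ is the number of letters $X$ minus the number of letters $Y$, plus $\xi_\alpha - \xi_\beta$ if $a = w_\alpha Uv_\beta$. Thus $\kappa \ne 0$ unless $a$ is balanced.

Let $E$ be the space of all $b \in A$ such that $bh^j \in \Gamma + \{A,A\}$ for every $j \ge 0$. It contains $\Gamma$. We prove $A_{d,\ell} \subset E$ by lexicographic induction on $(d,\ell)$. Consider one of the products of basic invariants that span $A_{d,\ell}$. If all factors are balanced, then the product lies in $\Gamma + A_{d,\ell-2} \subset E$ by Lemma \ref{lem-reorder}. Otherwise write it as $ab$, where $a$ is an unbalanced factor. Then
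\[
(j+1)\,\kappa\,ab\,h^j = \{a,bh^{j+1}\} - \{a,b\}h^{j+1}.
\]
Since $\kappa \ne 0$ and $\{a,b\} \in A_{d-2,\ell} \subset E$, we obtain $ab \in E$.
\end{proof}

\section{Proof of the Density Properties for $\camo_\lambda(V,W)$}\label{sec-proof}

We pass from Hamiltonian to arbitrary vector fields by the following general statement, whose proof again follows the plan of \cite{KK08}.

\begin{proposition}\label{prop-adp}
Let $M$ be a connected smooth affine symplectic variety with the algebraic Hamiltonian density property. Assume that $D_g$ is nonzero and locally nilpotent for some $g \in \CC[M]$. Then $M$ has the algebraic density property.
\end{proposition}
\begin{proof}
Let $\mathfrak{L}$ be the Lie algebra generated by the complete algebraic vector fields. It contains $D_a$ for all $a \in \CC[M]$. Choose $u$ with $D_gu \ne 0$ and $D_g^2u = 0$. The fields $uD_g$ and $guD_g$ are overshears of $D_g$ and hence complete \cite{Var99}. For every $a \in \CC[M]$, the Leibniz rule gives
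\[
[D_{ga},uD_g] - [D_a,guD_g] = a\,\{g,u\}\,D_g.
\]
So the $\CC[M]$-module $\mathfrak{M} = \{\theta : \CC[M]\,\theta \subset \mathfrak{L}\}$ is nonzero. It is stable under every $[D_b,\cdot\,]$, since $a[D_b,\theta] = [D_b,a\theta] - \{b,a\}\theta$.

Fix $x \in M$. If a nonzero $\theta \in \mathfrak{M}$ vanishes at $x$, then some $[D_b,\theta]$ vanishes there to smaller order. Hence the values of $\mathfrak{M}$ at $x$ form a nonzero subspace of $T_xM$. This subspace is stable under the linearizations of the fields $D_b$ with $d_xb = 0$. These fill out $\mathfrak{sp}(T_xM)$, so the subspace is $T_xM$. By Nakayama's lemma, $\mathfrak{M}$ contains all algebraic vector fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-camo}]
The elements of $\Gamma\cup\mathcal{N}$ are complete by Lemmas \ref{lem-nilpotent} and \ref{lem-gamma}. Proposition \ref{prop-poisson} gives condition (1) of Theorem \ref{thm-criterion}. Proposition \ref{prop-span} and Lemma \ref{lem-periods} give condition (2). So $\camo$ has the algebraic Hamiltonian density property. The holomorphic version follows because $\CC[\camo]$ is dense in $\holo(\camo)$.

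Some element of $\mathcal{N}$ is nonconstant on $\camo$. Otherwise Proposition \ref{prop-poisson} would give $A = \Gamma$, on which the bracket vanishes. Hence Proposition \ref{prop-adp} applies.
\end{proof}

\section{Two Generators for $\camo_n$}\label{sec-two}

Let $n \ge 2$, and let $L \subset A = \CC[\camo_n]$ be the Lie algebra generated by $\tr X^3$ and $\tr Y^2$. For $k \ge 0$ put
\[
\delta_k = \tfrac1{k+1}\{\,\cdot\,,\tr Y^{k+1}\}, \qquad \varepsilon_k = \tfrac1{k+1}\{\tr X^{k+1},\cdot\,\}.
\]
On traces of words, $\delta_k$ acts as the derivation $X \mapsto Y^k$, $Y \mapsto 0$, and $\varepsilon_k$ as the derivation $X \mapsto 0$, $Y \mapsto X^k$. We abbreviate
\[
S_j = \tr X^{3-j}YX^jY, \qquad T_j = \tr X^{4-j}YX^jY.
\]
The rank condition enters through two identities. The first lowers the degree, and the second produces a product of traces.

\begin{lemma}\label{lem-identities}
On $\camo_n$ we have
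\[
S_1 - S_0 = (n-1)\tr X, \qquad 2(T_2 - T_1) = (\tr X)^2 - \tr X^2.
\]
\end{lemma}
\begin{proof}
With $C = [X,Y]$, the left-hand sides are $\tr(XC^2)$ and $\tr(XCXC)$. On a dense open subset of $\camo_n$ we may take $X = \operatorname{diag}(x_1,\dots,x_n)$ with all entries of $C + \id$ equal to $1$, see \cite[Proposition 1.10]{Wil}. There the two traces are $(n-1)\sum_p x_p$ and $\sum_{p\ne q}x_px_q$.
\end{proof}

\begin{lemma}\label{lem-traces}
We have $(\tr X^j)^k, (\tr Y^j)^k \in L$ for all $j \ge 1$ and $k \ge 0$.
\end{lemma}
\begin{proof}
The algebra $L$ is stable under $\delta_1$ and $\varepsilon_2$. From
\[
\varepsilon_2\delta_1\tr X^j = j\tr X^{j+1}, \qquad \delta_1^j\tr X^j = j!\,\tr Y^j
\]
we get $\tr X^j,\tr Y^j \in L$ for $j \ge 3$. In particular, $L$ is stable under $\delta_2$. Since
\[
\delta_2\tr X^4 = 4S_0, \qquad \delta_1^2\tr X^5 = 10(S_0+S_1),
\]
Lemma \ref{lem-identities} and $n \ge 2$ give $\tr X \in L$. Then $L$ also contains $\tr Y = \delta_1\tr X$, $\tr X^2 = \varepsilon_2\tr Y$ and $n = \{\tr X,\tr Y\}$. So $L$ is stable under all $\delta_j$ and $\varepsilon_j$. Next,
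\begin{align*}
\delta_2\tr X^5 &= 5T_0,\\
\varepsilon_2^2\tr Y^4 &= 4(2T_0+T_2),\\
\delta_1^2\tr X^6 &= 6(2T_0+2T_1+T_2).
\end{align*}
Thus $T_0,T_1,T_2 \in L$, and Lemma \ref{lem-identities} gives $(\tr X)^2 \in L$. Therefore $L$ is stable under $(\tr X)\varepsilon_0 = \frac12\{(\tr X)^2,\cdot\,\}$. We conclude with
\begin{align*}
\big((\tr X)\varepsilon_0\big)^k\tr Y^k &= k!\,n\,(\tr X)^k,\\
\delta_j^k(\tr X)^k &= k!\,(\tr Y^j)^k,\\
\varepsilon_j^k(\tr Y)^k &= k!\,(\tr X^j)^k. \qedhere
\end{align*}
\end{proof}

At this point $L$ contains the four generators of \cite{AH}, and Theorem \ref{thm-two} follows from that paper. Theorem \ref{thm-powers} gives an independent conclusion.

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let $\FF = \{\tr X^j,\tr Y^j : j \ge 1\}$. We have
\[
\{\tr X^{a+1},\tr Y^{b+1}\} = (a+1)(b+1)\tr X^aY^b.
\]
The cases $a = 0$ and $b = 0$ show that $\FF$ is linked. The functions $\tr X^aY^b$ generate the algebra $A$, see \cite[Section 11]{EG} or \cite[Section 5]{AH}. So $\FF$ generates $A$ as a Poisson algebra. Lemma \ref{lem-traces} and Theorem \ref{thm-powers} give $\{A,A\} \subset L$. Finally, $\varepsilon_0 = \{\tr X,\cdot\,\}$ is locally nilpotent and maps $\frac1n\tr Y$ to $1$, so it is surjective. Hence $L = A$.
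\end{proof}

\end{document}
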